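\documentclass{llncs}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{A $1.5$ LP approximation for the tight cuts in \\ Weighted Tree Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The {\sf Weighted Tree Augmentation Problem} ({\sf Weighted TAP}) asks for a minimum weight set of links whose addition makes a given tree $2$-edge-connected. Its standard cut LP has one constraint per tree edge. Since 2008 the integrality gap of this LP has been known to be at least $1.5$, and whether $1.5$ is the right value is a basic open question. A matching upper bound was known for LP solutions whose non-zero values are all at least $1/3$.

We prove the bound $1.5$ for the constraints that hold with equality, with no assumption on the weights, the tree, or the LP values. Given any LP solution $x$, our algorithm covers all tree edges that are tight for $x$ by links of weight at most $1.5$ times the weight of $x$. Hence the integrality gap over solutions that are tight on every edge is exactly $1.5$. It also follows that, for odd $k$, the minimum cuts of a graph of edge-connectivity $k$ can all be hit by a $\frac{3}{2k}$ fraction of its weight. The gap over solutions with non-tight edges is not settled here. The algorithm works from the leaves up, and summarizes each subtree by a partition of the links leaving it and a price for each of these links. The main step uses the path-matching polytope and a colouring lemma for $4$-regular graphs.
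\end{abstract}

\section{Introduction}

\subsection{Problem definition and related problems}

Let $T=(V,{\cal E})$ be a tree and let $E$ be a set of additional edges on $V$, called {\em links}. Links may be parallel to each other or to tree edges. A link {\em covers} the tree edges on the path between its ends. The graph $T \cup F$ is $2$-edge-connected exactly when $F \subseteq E$ is a {\em cover} of $T$, namely, when every tree edge is covered by a link in $F$.

\begin{center} \fbox{\begin{minipage}{0.965\textwidth} \noindent
{\sf Weighted Tree Augmentation Problem (Weighted TAP)} \\
{\em Instance:} \ A tree $T=(V,{\cal E})$ and links $E$ with weights $w \geq 0$. \\
{\em Objective:} Find a cover $F \subseteq E$ of $T$ of minimum weight $w(F)$.
\end{minipage}}\end{center}

The case of unit weights is called {\sf TAP}. Laminar set families are represented by trees, so the problem is the same as covering a laminar family by edges. For odd $k$, the minimum cuts of a graph of edge-connectivity $k$ can be represented by a laminar family. Thus the problem also captures raising the edge-connectivity from $k$ to $k+1$ for odd $k$.

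\subsection{Previous and related work}

Frederickson and J\'aJ\'a \cite{FJ} obtained ratio $2$ for {\sf Weighted TAP}, and this ratio holds w.r.t.\ the cut LP defined in the next section; see also \cite{Jain}. Better ratios were found first for bounded weights \cite{Adj,FGKS}. For arbitrary weights, Traub and Zenklusen obtained $1+\ln 2+\epsilon$ \cite{TZ1} and then $1.5+\epsilon$ \cite{TZ2}. Cohen-Addad, Drygala, Klein, and Svensson \cite{CDKS} obtained $1.49$ by rounding a much larger LP. For unit weights, ratio $1.393$ is given in \cite{CTZ}, and a recent preprint \cite{K26} announces $4/3$.

Much less is known about simple relaxations. For unit weights, Kortsarz and Nutov \cite{KN} proved integrality gap at most $7/4$ for a strengthening of the cut LP, and Nutov \cite{N} proved the bound $28/15$ for the cut LP itself. For arbitrary weights, Cheriyan, Jord\'an, and Ravi \cite{CJR} rounded half-integral solutions within $4/3$, and conjectured that $4/3$ is the gap. Cheriyan, Karloff, Khandekar, and K\"onemann \cite{CKKK} refuted this by a lower bound of $3/2$. Iglesias and Ravi \cite{IR} rounded within $2/(1+\alpha)$ any solution whose non-zero values are at least $\alpha$. Their bound is $3/2$ for $\alpha=1/3$, but tends to $2$ as $\alpha$ tends to $0$. The bounds recorded in \cite{CDKS} for the gap of the cut LP are still $3/2$ and $2$.

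Here we show that the tight constraints of any LP solution can be satisfied within ratio $3/2$, however small the LP values are, and that this ratio is best possible. In particular, this covers every edge that an optimal dual solution charges. The result falls short of determining the gap in general. The links we choose may miss a non-tight edge, and such an edge cannot always be made tight by shortening links, since these links may be needed on both sides of it.

Decomposing LP solutions by colouring links is an idea from \cite{CJR,IR}. We also use the path-matching polytope of Cunningham and Geelen \cite{CG}, and the exchange property that defines the valuated matroids of Dress and Wenzel \cite{DW}.

\section{Tight solutions of the cut LP}

For a tree edge $e$ let $\delta(e)$ be the set of links that cover $e$. For $x \in \mathbb{R}^E$ and $F \subseteq E$ let $x(F)=\sum_{\ell \in F} x_\ell$. The {\em cut LP} is
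$$
\min\{w \cdot x : \ x(\delta(e)) \geq 1 \ \ \forall e \in {\cal E}, \ \ x \geq 0\} \ .
$$

\begin{definition} [tight edge, tight solution]
An edge $e$ is {\em tight} for $x$ if $x(\delta(e))=1$. A solution $x$ is {\em tight} if all edges of $T$ are tight for it.
\end{definition}

\begin{theorem} \label{t:main}
There is a polynomial time algorithm that, given a rational feasible solution $x$ of the cut LP, computes a link set $F$ that covers every edge tight for $x$ and satisfies $w(F) \leq \frac{3}{2}\, w \cdot x$.
\end{theorem}

\begin{corollary} \label{c:gap}
If $x$ is a rational tight solution, then $\frac{3}{2}x$ dominates a convex combination of covers of $T$. The constant $\frac{3}{2}$ cannot be decreased, here or in Theorem~\ref{t:main}.
\end{corollary}
\begin{proof}
If $\frac{3}{2}x$ dominates no such combination, then a separating hyperplane gives weights $w \geq 0$ that contradict Theorem~\ref{t:main}.

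For the second statement we use essentially the example of \cite{CKKK}. Take a path $v_1,\ldots,v_n$ and attach a leaf $u_i$ to each $v_i$. Give value $1/3$ to the links $a_i=u_iu_{i+1}$, $i \leq n-1$, and $b_i=u_iv_{i+2}$, $i \leq n-2$. All but five edges are now tight. Links parallel to these five edges, of total value $2$, give a tight solution with $x(E)=2n/3+1$. Let $2 \leq i \leq n-2$. A cover that contains neither $a_i$ nor $b_i$ must contain both $a_{i-1}$ and $b_{i-1}$, because of the edges $u_iv_i$ and $v_iv_{i+1}$. Hence every cover has at least $n-3$ links.
\qed
\end{proof}

Theorem~\ref{t:main} applies to the tree that represents the minimum cuts of a graph, with the graph edges as links of value $1/k$. This gives the following bound, where the rounding of \cite{IR} gives the fraction $2/(k+1)$.

\begin{corollary}
Let $G$ be a graph of odd edge-connectivity $k$ with non-negative edge weights. Then some edge set of weight at most $\frac{3}{2k}\,w(G)$ meets every minimum cut of $G$.
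\end{corollary}

\section{Proof of Theorem~\ref{t:main}}

Contract the non-tight edges, and discard the links that become loops or have value $0$. From now on $x$ is tight, and we seek a cover of $T$.

\subsection{Reduction to well-connected nodes}

Let $N(v)$ be the set of tree edges at a node $v$. A link covers at most two members of $N(v)$. It {\em ends at $v$ by $f$} if $f$ is the only one that it covers.

\begin{lemma} \label{l:reduce}
We may assume that $0<x_\ell \leq 1/2$ for every link $\ell$, and that the following holds for every non-leaf node $v$.
\begin{itemize}
\item[(i)] If $N(v)$ is divided into two parts of size at least $2$, then the links that cover an edge in each part have total value at least $1$.
\item[(ii)] All links that end at $v$ do so by the same edge.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that some division violates (i); it can be found by minimum cut computations. Split $v$ into two adjacent nodes, one for each part. A link that ended at $v$ now ends at the node that holds its last edge. The new edge is covered to an extent less than $1$, and we make it tight by a parallel link of weight $0$. Each split decreases $\sum_v \max\{|N(v)|-3,0\}$, so (i) holds after at most $|V|$ splits.

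Next, suppose that links $a,b$ end at $v$ by different edges. Decrease $x_a$ and $x_b$ by $\min\{x_a,x_b\}$. Give this value to a new link of weight $w_a+w_b$ whose path is the union of their paths. This preserves (i), does not increase the number of links, and decreases the number of links that end at $v$. It does not affect (ii) at other nodes. So we obtain (ii) by treating the nodes one at a time.

Finally, replace every link by two copies of half its value. All these operations preserve tightness and $w \cdot x$, and a cover of the new instance yields a cover of the old one of no larger weight.
\qed
\end{proof}

\subsection{The algorithm}

Root $T$ at a leaf, and let $e_0$ be the edge at the root. The {\em children} of an edge $e$ are the other edges at its lower end. Let $E_e$ be the set of links that cover only edges strictly below $e$, and let $\tau_e=\sum_{\ell \in E_e} w_\ell x_\ell$.

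\begin{definition} [completion, table]
A {\em completion} of $S \subseteq \delta(e)$ is a set $J \subseteq E_e$ such that $S \cup J$ covers all edges below $e$. A {\em table} for $e$ stores one completion for each $S \subseteq \delta(e)$ of size $1$ or $2$. Its weight is denoted by $c_e(S)$.
\end{definition}

We build a table by recording polynomially many completions and keeping the lightest one for each $S$. A completion of $\{a\}$ is also recorded for every pair $\{a,b\}$, so $c_e(a,b) \leq c_e(a)$. For distinct $a,b \in \delta(e)$ let
$$
\psi_e(a,b)=c_e(a,b)+\max\{c_e(a),c_e(b)\} \ , \qquad
\varphi_e(a,b)=\psi_e(a,b)+c_e(a)+c_e(b) \ .
$$
Thus $\varphi_e(a,b)$ pays for four completions: one when both links are present, one for each link alone, and one more for the worse of the two. Ratio $3/2$ allows us a budget of $6\tau_e$ for four completions.

\begin{definition} [balanced partition, pairing]
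A partition of $\delta(e)$ is {\em balanced} if $x(K) \leq 1/2$ for each of its classes $K$. It {\em splits} a pair of links if they lie in different classes. A {\em pairing} of $e$ is a probability distribution on $2$-subsets of $\delta(e)$ under which each link $a$ appears with probability $2x_a$. A partition splits a pairing if it splits every pair in its support.
\end{definition}

\begin{definition} [certificate]
A {\em certificate} for a table for $e$ consists of a balanced partition ${\cal P}_e$ of $\delta(e)$ and prices $p_e:\delta(e) \to \mathbb{R}$ such that:
\begin{itemize}
\item[(i)] $\varphi_e(a,b) \leq p_e(a)+p_e(b)$ for every pair $\{a,b\}$ split by ${\cal P}_e$.
\item[(ii)] $\sum_{a \in \delta(e)} 2x_a p_e(a) \leq 6\tau_e$.
\end{itemize}
\end{definition}

For a table with a certificate we have
\begin{equation} \label{e:cert}
\Ex_\mu[\varphi_e] \leq 6\tau_e \qquad \mbox{for every pairing } \mu \mbox{ split by } {\cal P}_e \ .
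\end{equation}
The point is that the pairing can be chosen later, to suit the tree above $e$.

Recall that the incidence matrix of the union of two laminar families is totally unimodular; see \cite{Sch}.

\begin{lemma} \label{l:two}
For any two balanced partitions of $\delta(e)$ there is a pairing split by both.
\end{lemma}
\begin{proof}
Consider the non-negative vectors on $\delta(e)$ with sum $2$ and with sum at most $1$ on each class of the two partitions. They form an integral polytope that contains the restriction of $2x$. Write this point as a convex combination of vertices.
\qed
\end{proof}

The inductive step of the algorithm is the following lemma, proved in Section~\ref{s:step}.

\begin{lemma} \label{l:step}
Given tables and certificates for the children of $e$, one can compute in polynomial time a table and a certificate for $e$.
\end{lemma}

\begin{algorithm}[H]
\caption{{\sc Tight-Cover}$(T,E,w,x)$} \label{alg:main}
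Contract the non-tight edges and apply Lemma~\ref{l:reduce}. \\
\For{\em every edge $e$, from the leaves to the root}
{Compute a table and a certificate for $e$ as in Lemma~\ref{l:step}.}
Choose $S \subseteq \delta(e_0)$ of size $1$ or $2$ that minimizes $w(S)+c_{e_0}(S)$. \\
\Return{\em the original links that correspond to $S$ and its completion}
\end{algorithm}

\medskip

The returned set $F$ is a cover. For distinct $a,b \in \delta(e_0)$, compare it with the three candidates $\{a,b\}$, $\{a\}$, $\{b\}$:
\begin{align*}
4w(F) & \leq \big(w_a+w_b+c_{e_0}(a,b)\big)+\tfrac{3}{2}\big(w_a+c_{e_0}(a)\big)+\tfrac{3}{2}\big(w_b+c_{e_0}(b)\big) \\
& \leq 3(w_a+w_b)+\varphi_{e_0}(a,b) \ .
\end{align*}
Take the expectation over a pairing split by ${\cal P}_{e_0}$, which exists by Lemma~\ref{l:two}. By (\ref{e:cert}) we get $4w(F) \leq 6\sum_{a \in \delta(e_0)} w_ax_a+6\tau_{e_0}=6\,w \cdot x$. So Theorem~\ref{t:main} follows from Lemma~\ref{l:step}.

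\section{Proof of Lemma~\ref{l:step}} \label{s:step}

Let $v$ be the lower end of $e$. If $e$ has no child, take empty completions, the partition into singletons, and zero prices. If $e$ has one child $f$, then the links that end at $v$ by $e$ and those that end at $v$ by $f$ have equal total value. By Lemma~\ref{l:reduce}(ii) there are none, so $\delta(e)=\delta(f)$ and we copy the data of $f$. From now on $e$ has at least two children. A child $f$ is {\em heavy} if $x(\delta(e) \cap \delta(f))>1/2$.

\subsection{Certificates from an exchange property}

\begin{definition} [exchange property]
A function $t$ from the $2$-subsets of $\delta(e)$ to $\mathbb{R} \cup \{\infty\}$ has the {\em exchange property} if for all distinct $a,b,a',b'$
$$
t(a,b)+t(a',b') \geq \min\{t(a,a')+t(b,b'), \ t(a,b')+t(b,a')\} \ .
$$
\end{definition}

The next lemma rests on the known fact that the optimal bases of a valuated matroid form a matroid \cite{DW}. We include the short argument for rank $2$.

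\begin{lemma} \label{l:exchange}
Suppose that $t \geq \varphi_e$ has the exchange property, and that $\Ex_\mu[t] \leq 6\tau_e$ for some pairing $\mu$. Then a certificate can be computed from $t$ in polynomial time.
\end{lemma}
\begin{proof}
Minimizing $\Ex_\mu[t]$ over pairings is a linear program with one equation per link; these equations already force the total mass to be $1$. Let $\mu^*$ be an optimal pairing and $p$ a basic optimal dual solution. Then $p(a)+p(b) \leq t(a,b)$ for all pairs, and $\sum_a 2x_ap(a) \leq 6\tau_e$.

Call $a,b$ adjacent if $p(a)+p(b)=t(a,b)$. The pairs in the support of $\mu^*$ are adjacent, so every link has a neighbour. Suppose that $a,b$ are adjacent and a third link $a'$ is adjacent to neither. Let $b'$ be a neighbour of $a'$. The exchange property then makes $a'$ adjacent to $a$ or to $b$, a contradiction. Hence non-adjacency is an equivalence relation. Let ${\cal P}_e$ consist of its classes. It splits $\mu^*$, so it is balanced. Every split pair has $\varphi_e(a,b) \leq t(a,b)=p(a)+p(b)$, so we take $p_e=p$.
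\qed
\end{proof}

Each price in a basic solution is a sum of at most $|\delta(e)|$ values of $t$, with coefficients $\pm 1$ or $\pm 1/2$. So in what follows the encoding length of the prices grows only additively from level to level.

\subsection{An edge with a heavy child}

Let $f$ be heavy. The links that cover one of $e,f$ and an edge of $N(v) \setminus \{e,f\}$ have total value less than $1$. By Lemma~\ref{l:reduce}(i), $e$ has just one other child $g$. Let us use the following notation:
\begin{itemize}
\item $R=\delta(e) \cap \delta(f)$, \ $P=\delta(e) \cap \delta(g)$, \ $Q=\delta(f) \cap \delta(g)$.
\item $H=\delta(g) \setminus (P \cup Q)$ and $\theta=1-x(R)<1/2$.
\end{itemize}
Since $x(P),x(Q) \leq \theta$, the set $H$ is not empty. By Lemma~\ref{l:reduce}(ii), no link ends at $v$ by $e$ or by $f$. Thus $\delta(e)=R \cup P$, $\delta(f)=R \cup Q$, and $x(P)=x(Q)=\theta$.

For $a \in P$, $b \in R$, and $\ell \in P \cup Q$ define the following, where $\min \emptyset=\infty$:
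\begin{align*}
\eta &= \min\{w(S)+c_g(S): S \subseteq H, \ 1 \leq |S| \leq 2\} \\
\gamma(\ell) &= \min\big\{c_g(\ell), \ \min\nolimits_{h \in H} (w_h+c_g(\ell,h))\big\} \\
\nu &= \min\{w_q+c_f(q)+\gamma(q): q \in Q\} \\
\alpha(a) &= \min\{w_q+c_f(q)+c_g(a,q): q \in Q\} \\
\beta(b) &= \min\{w_q+p_f(q)-2c_f(q)+\gamma(q): q \in Q, \ {\cal P}_f \mbox{ splits } \{q,b\}\} \ .
\end{align*}
Let
\begin{align*}
t(b,b') &= p_f(b)+p_f(b')+4\eta && \mbox{for } b,b' \in R \mbox{ split by } {\cal P}_f \\
t(a,b) &= \gamma(a)+\alpha(a)+\nu+p_f(b)+\beta(b) && \mbox{for } a \in P, \ b \in R \ ,
\end{align*}
and let $t=\infty$ on all other pairs. We verify the three assumptions of Lemma~\ref{l:exchange}.

\medskip \noindent
{\bf The bound $t \geq \varphi_e$.}
The tables of $f$ and $g$ give completions, which we record, showing that $c_e(S) \leq c_f(S)+\eta$ for $S \subseteq R$, and that for $a \in P$, $b \in R$, $q \in Q$
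\begin{align*}
c_e(a,b) &\leq c_f(b)+\gamma(a) \ , & \max\{c_e(a),c_e(b)\} &\leq \nu \ , \\
c_e(a) &\leq \alpha(a) \ , & c_e(b) &\leq w_q+c_f(q,b)+\gamma(q) \ .
\end{align*}
The bound for $S \subseteq R$ gives $\varphi_e(b,b') \leq t(b,b')$. If $\{q,b\}$ is split, then the certificate of $f$ gives $c_f(b)+c_f(q,b) \leq p_f(b)+p_f(q)-2c_f(q)$. So summing the four displayed bounds, with the best $q$, gives $\varphi_e(a,b) \leq t(a,b)$.

\medskip \noindent
{\bf The exchange property.}
Two disjoint pairs split by a partition can always be regrouped into two other split pairs. Indeed, if one regrouping pairs up two links of the same class, then the other regrouping works. This handles two pairs inside $R$. For two pairs that both meet $P$, swapping their links in $P$ leaves the sum unchanged. For pairs $\{a,b\}$ and $\{b_1,b_2\} \subseteq R$ of finite value, let $q$ attain $\beta(b)$. Regroup $\{q,b\},\{b_1,b_2\}$ into split pairs, say $\{q,b_1\},\{b,b_2\}$. Then $\beta(b_1) \leq \beta(b)$, so $t(a,b_1)+t(b,b_2) \leq t(a,b)+t(b_1,b_2)$.

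\medskip \noindent
{\bf A cheap pairing.}
By Lemma~\ref{l:two}, there is a pairing of $f$ that is split by ${\cal P}_f$ and has no pair inside $Q$. Whenever its pair contains a link $q \in Q$, replace $q$ by a link $a \in P$ chosen with probability $x_a/\theta$. This gives a pairing $\mu$ of $e$.

Let $m \geq 0$ be any function on $P \times Q$ with $\sum_q m(a,q)=2x_a$ and $\sum_a m(a,q)=2x_q$. In $\Ex_\mu[t]$, bound $\beta$ and $\nu$ using the replaced link $q$, and bound $\alpha$ by averaging according to $m$. The terms $c_f(q)$ cancel, and we get
\begin{equation} \label{e:heavy}
\Ex_\mu[t] \leq \sum_{\ell \in \delta(f)} 2x_\ell p_f(\ell)+6\sum_{q \in Q} w_qx_q+\Gamma \ ,
\end{equation}
where
$$
\Gamma=4(1-2\theta)\eta+\sum_{a,q} m(a,q)D(a,q) \ , \qquad D(a,q)=\gamma(a)+2\gamma(q)+c_g(a,q) \ .
$$

To choose $m$, take a pairing $\mu_g$ of $g$ that is split by ${\cal P}_g$ and has no pair inside $P$ or inside $Q$. Its $P$--$H$ pairs and its $Q$--$H$ pairs have the same total probability, say $\lambda$. Then the $P$--$Q$ pairs have probability $2\theta-\lambda$, and the pairs inside $H$ have probability $1-2\theta-\lambda$. Match the $P$--$H$ pairs fractionally with the $Q$--$H$ pairs. Let $m(a,q)$ be the probability of $\{a,q\}$ plus the mass of the matches of the form $\{a,h\},\{q,h'\}$. For these three kinds of terms we have
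\begin{align*}
D(a,q) &\leq \varphi_g(a,q) \\
D(a,q)+4\eta &\leq \varphi_g(a,h)+\varphi_g(q,h')+3(w_h+w_{h'}) \\
4\eta &\leq \varphi_g(h,h')+3(w_h+w_{h'}) \ .
\end{align*}
The first holds since $\gamma \leq c_g$. The second follows by adding
$$
\gamma(a) \leq w_h+c_g(a,h), \quad 2\gamma(q) \leq c_g(q)+w_{h'}+c_g(q,h'), \quad c_g(a,q) \leq c_g(a),
$$
and $4\eta \leq 2(w_h+c_g(h))+2(w_{h'}+c_g(h'))$. For the third, bound $\eta$ using $\{h,h'\}$, $\{h\}$, $\{h'\}$ with coefficients $1,\frac{3}{2},\frac{3}{2}$.

Summing gives $\Gamma \leq \Ex_{\mu_g}[\varphi_g]+6\sum_{h \in H} w_hx_h$. By (\ref{e:cert}) and (\ref{e:heavy}),
$$
\Ex_\mu[t] \leq 6\tau_f+6\tau_g+6\sum_{\ell \in Q \cup H} w_\ell x_\ell=6\tau_e \ .
$$

\subsection{An edge with no heavy child}

Let $C$ be the set of children of $e$. The links that cover a member of $N(v)$ are of four types:
\begin{itemize}
\item An {\em old link} covers $e$ and a child.
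\item An {\em idle link} covers $e$ and no child.
\item A {\em new link} covers two children.
\item A {\em half-link} covers one child and does not cover $e$.
\end{itemize}
By Lemma~\ref{l:reduce}(ii), all half-links cover the same child, and idle links and half-links do not both occur. Let $\iota$ be the total value of the idle links. Let $\omega=\sum w_\ell x_\ell$ over the new links and half-links, so that $\tau_e=\omega+\sum_{f \in C} \tau_f$. For any tree edge $f$ let $\bar{c}_f=\sum_{a \in \delta(f)} 2x_ac_f(a)$. Then $\Ex_\mu[\varphi_f]=\Ex_\mu[\psi_f]+\bar{c}_f$ for every pairing $\mu$ of $f$.

We let the two parts of $\varphi$ change roles between levels. The term $\bar{c}_e$ is paid by the terms $\psi_f$ of the children, and $\psi_e$ is paid by the terms $\bar{c}_f$. The following two lemmas are proved in Sections~\ref{s:singles} and~\ref{s:pairs}, respectively.

\begin{lemma} \label{l:singles}
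In polynomial time one can record completions for $e$, and find pairings $\mu_f$ split by ${\cal P}_f$ for $f \in C$ and numbers $0 \leq \sigma_\ell \leq 2x_\ell$ for the new links $\ell$, such that $\sum_\ell \sigma_\ell=\iota$ and
$$
\bar{c}_e \leq 4\omega-\sum_\ell \sigma_\ell w_\ell+\sum_{f \in C} \Ex_{\mu_f}[\psi_f] \ .
$$
\end{lemma}

\begin{lemma} \label{l:pairs}
Given such numbers $\sigma_\ell$, in polynomial time one can record further completions for $e$, and compute a function $t \geq \psi_e$ with the exchange property, such that for some pairing $\mu$ of $e$
$$
\Ex_\mu[t] \leq 2\omega+\sum_\ell \sigma_\ell w_\ell+\sum_{f \in C} \bar{c}_f \ .
$$
\end{lemma}

The function $t'(a,b)=t(a,b)+c_e(a)+c_e(b)$ has the exchange property too, and $t' \geq \varphi_e$. Adding the two bounds and using (\ref{e:cert}) gives
$$
\Ex_\mu[t']=\Ex_\mu[t]+\bar{c}_e \leq 6\omega+\sum_{f \in C} \Ex_{\mu_f}[\varphi_f] \leq 6\tau_e \ .
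$$
Lemma~\ref{l:exchange} now provides the certificate, and Lemma~\ref{l:step} follows.

\section{Proof of Lemma~\ref{l:singles}} \label{s:singles}

\subsection{Reduction to a colouring problem}

\begin{definition} [piece]
A {\em piece} is a multiset of links of the four types above in which every member of $N(v)$ is covered exactly four times. Moreover, among the four links that cover a child $f$, at most two are old and at most two lie in any one class of ${\cal P}_f$.
\end{definition}

\begin{lemma} \label{l:piece}
One can find in polynomial time a distribution on pieces under which every link $\ell$ of the four types has expected multiplicity $4x_\ell$.
\end{lemma}
\begin{proof}
For a child $f$ use the partition ${\cal P}_f$. For $e$ use the partition into the sets $\delta(e) \cap \delta(f)$, $f \in C$, and the idle links as singletons. It is balanced since no child is heavy.

Take two copies $f',f''$ of each $f \in N(v)$, and two non-negative variables for each link. If the link covers $f,g \in N(v)$, attach one variable to $f',g''$ and the other to $f'',g'$. If it covers only $f$, attach one variable to $f'$ and the other to $f''$. At each copy, require that the attached variables have sum $2$, and sum at most $1$ on each class. The constraints at the copies $f'$ form a laminar family, and so do those at the copies $f''$. Hence the polytope is integral, and each of its vertices gives a piece. It contains the point in which both variables of each link $\ell$ equal $2x_\ell$. Decompose this point into vertices.
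\qed
\end{proof}

\begin{definition} [pinned graph]
A {\em pinned graph} is a loopless multigraph in which every vertex meets exactly four {\em items}. An item is an edge, a {\em half-edge}, or a {\em pin}, where items of the last two kinds meet just one vertex. The pins have distinct colours from $\{1,2,3,4\}$, and no vertex meets more than two pins. The items at each vertex are divided into two {\em slots} of size two. The other two ways to divide them into two couples are called the {\em allowed groupings}.
\end{definition}

\begin{definition} [good colouring]
A {\em colouring} assigns a set of one or two colours to each edge and half-edge. The set of a pin consists of its own colour. A couple of items {\em serves} a $2$-set $A$ of colours if one item has the set $A$ and the set of the other meets $A$. A vertex is {\em served} if the two couples of some allowed grouping serve complementary $2$-sets $A,\bar{A}$. A colouring is {\em good} if all vertices are served.
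\end{definition}

Note that enlarging a set from one colour to two keeps a vertex served.

\begin{lemma} \label{l:colour}
Let $G$ be a pinned graph with $k$ pins.
\begin{itemize}
\item[(a)] $G$ has a good colouring.
\item[(b)] If $G$ is non-empty and has no half-edges, then $k$ is even, and $G$ has a good colouring in which exactly $(4-k)/2$ edges get just one colour.
\end{itemize}
These colourings can be found in polynomial time.
\end{lemma}

We first deduce Lemma~\ref{l:singles}. Given a piece, assign the colours $1,2,3,4$ to its four links in $\delta(e)$. Form a pinned graph on $C$ whose pins, edges, and half-edges are the old links, new links, and half-links of the piece. At each child $f$, choose the slots so that links of the same class of ${\cal P}_f$ share a slot. Then every couple of an allowed grouping is split by ${\cal P}_f$.

If $\iota>0$ then there are no half-edges, and we colour by Lemma~\ref{l:colour}(b). Otherwise we colour by Lemma~\ref{l:colour}(a), giving two colours to every edge and half-edge. In both cases, the number of edges with just one colour is half the number of idle links in the piece.

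For each colour $i$ we record a completion of the link $a_i \in \delta(e)$ of that colour. It contains the new links and half-links whose sets contain $i$. At each child $f$, one of the two couples serves a set that contains $i$. One or both of its links have colour $i$, and we add their completion from the table of $f$. If a couple $\{a,b\}$ serves $A$, then both links are present in one colour of $A$ and at least one is present in the other. So its two completions weigh at most $\psi_f(a,b)$ together. Therefore
$$
\sum_{i=1}^4 c_e(a_i) \leq 2w(J)-w(J_1)+\sum_{f \in C} \ \sum_{\mbox{\scriptsize couples } \{a,b\} \mbox{\scriptsize\ at } f} \psi_f(a,b) \ ,
$$
where $J$ is the multiset of new links and half-links in the piece, and $J_1$ consists of those with just one colour.

Do this for all pieces in the distribution of Lemma~\ref{l:piece}. Let $\sigma_\ell$ be half the expected multiplicity of $\ell$ in $J_1$. Then $\sigma_\ell \leq 2x_\ell$, and $\sum_\ell \sigma_\ell=\iota$ since a piece has $4\iota$ idle links in expectation. Let $\mu_f$ choose a random piece and then one of its two couples at $f$, uniformly. This is a pairing split by ${\cal P}_f$. Taking expectations in the last inequality and dividing by $2$ gives Lemma~\ref{l:singles}.

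\subsection{Proof of Lemma~\ref{l:colour}}

We use the following sufficient condition.

\begin{lemma} \label{l:served}
A vertex is served if each of its slots contains at least three colours in total, and two of its items have complementary $2$-sets.
\end{lemma}
\begin{proof}
Let items $a,b$ have sets $A,\bar{A}$. If they form a slot, then the colours of the other slot meet both $A$ and $\bar{A}$. So one item of that slot meets $A$ and the other meets $\bar{A}$, and we couple them with $a$ and $b$, respectively. Otherwise the slots are $\{a,a'\}$ and $\{b,b'\}$. Then $a'$ meets $\bar{A}$ and $b'$ meets $A$, and we use the couples $\{a,b'\},\{b,a'\}$.
\qed
\end{proof}

We prove (a) by induction on the number of vertices, in two cases.

\medskip \noindent
{\bf Case 1: No vertex has two pins.}
Regard each slot as a separate vertex of degree two. The graph falls apart into cycles, and paths whose two end items are pins or half-edges. Call a slot {\em complete} if its items have complementary $2$-sets.

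On each even cycle and each path, give the non-pin items the sets $A,\bar{A}$ alternately. On a path, choose $A$ so that an item that shares a slot with a pin avoids the colour of that pin. This prescribes, for at most two distinct colours, whether they belong to $A$, so it is possible. All slots coloured so far have at least three colours, and those without a pin are complete.

Now treat the odd cycles one at a time. Choose an edge $\ell$ of the cycle. Its two slots $X,X'$ belong to different vertices, and we call them {\em special}. The rest of the cycle is a path with an even number of edges. Colour it alternately, starting with a set $A$ at $X$ and thus ending with $\bar{A}$ at $X'$. Give $\ell$ a $2$-set other than $A,\bar{A}$. Then $X,X'$ have three colours each, and the other slots of the cycle are complete. For any given $2$-sets $B,B'$, we can make $B$ appear in $X$ and $B'$ appear in $X'$:
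\begin{itemize}
\item If $B'=B$, give $B$ to $\ell$ and take $A \notin \{B,\bar{B}\}$.
\item If $B'=\bar{B}$, take $A=B$.
\item Otherwise, take $A=B$ and give $B'$ to $\ell$.
\end{itemize}
If the second slot at the vertex of $X$ was coloured before this cycle, let $B$ be the complement of a $2$-set that appears in it. Otherwise $B$ is arbitrary. Choose $B'$ in the same way.

A vertex with a complete slot is served, by Lemma~\ref{l:served}. At any other vertex, each slot is special or contains a pin. At most one of the two contains a pin, and they are not the two special slots of one cycle. So one of them is a special slot coloured after the other. The vertex thus has complementary $2$-sets, and it is served.

\medskip \noindent
{\bf Case 2: Some vertex $f$ has two pins.}
Let their colours be $1,2$. Name the other two items at $f$ by $a,b$ so that coupling pin $1$ with $a$ and pin $2$ with $b$ is allowed. For either order $\{i,j\}=\{3,4\}$, giving $\{1,i\}$ to $a$ and $\{2,j\}$ to $b$ serves $f$.

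Delete $f$ and its pins. Those among $a,b$ that are edges become pins at their other ends, of colours $1$ and $2$, respectively. If no vertex now has more than two pins, apply induction, and then give $a,b$ their $2$-sets.

Otherwise some vertex $g$ has at least three pins. Label these pins by their colours. If $g$ has an item $z$ that is not a pin, label it by the fourth colour. Two of the three groupings at $g$ are allowed, so one allowed grouping has labels $\{1,i\},\{2,j\}$ with $\{i,j\}=\{3,4\}$. Give $\{1,i\}$ to $a$ and $\{2,j\}$ to $b$, and give $z$ the one of these two sets that contains its label. The items of $g$ labelled $1$ and $2$ are among $a,b,z$, so both $f$ and $g$ are served.

Now delete $g$ and its pins. If $z$ is an edge, it becomes a pin whose colour is the member of its set other than its label. At most one other pin is left, and its colour is the label of $z$. So we have a pinned graph, and induction completes the proof of (a).

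\medskip

We now prove (b), again by induction. Counting degrees shows that $k$ is even, and for $k=4$ we use (a). Let $k \in \{0,2\}$, and if $k=2$ let the pin colours be $1,2$. If the two pins are at the same vertex, delete it as in Case~2. The resulting graph is non-empty and has two pins and no half-edges, so induction applies.

In the remaining case let $f$ be the vertex of pin $1$, or any vertex if $k=0$. Define four {\em exits}: the edges at $f$, together with pin $2$ if $k=2$. Each exit meets exactly one vertex other than $f$. Identify the exits with the items of $f$, where pin $2$ stands for pin $1$. In a grouping at $f$, the couple that contains pin $1$, if any, is called the first one.

Suppose that no vertex other than $f$ meets three exits. Take an allowed grouping at $f$. Give the sets $\{3,4\},\{3\}$ to the second couple. In the first couple, give $\{1,2\}$ to the edge if $k=2$, and give $\{1,2\},\{2\}$ to the two edges if $k=0$. Then $f$ is served and $(4-k)/2$ edges have one colour. The exits have sets $\{1,2\},\{2\},\{3\},\{3,4\}$. Delete $f$, regard the exits as pins of colours $1,2,3,4$, respectively, and apply (a).

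Suppose finally that $g \neq f$ meets at least three exits. If an exit $z'$ misses $g$, then the fourth item $z$ of $g$ is an edge, and we let it stand for $z'$. The items of $f$ and of $g$ are now identified. Each of $f,g$ forbids one of the three groupings, so some grouping is allowed at both. At both vertices, give $\{1,2\}$ to the edges of the first couple and $\{3,4\}$ to those of the second. Each of the $(4-k)/2$ couples at $f$ without a pin contains an edge between $f$ and $g$. Remove one colour from one such edge in each of these couples. Every couple at $f$ and at $g$ still has an edge with its full $2$-set, so both vertices are served. Delete $f$ and $g$. If $z,z'$ exist, then $z$ has two colours, so we can regard $z,z'$ as pins of distinct colours taken from their sets. Apply (a) to the rest.

In both cases we give two colours to all edges coloured by (a). This proves Lemma~\ref{l:colour}, and thus Lemma~\ref{l:singles}.

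\section{Proof of Lemma~\ref{l:pairs}} \label{s:pairs}

Let $G$ be a multigraph whose vertex set is partitioned into two stable sets $X_1,X_2$ and a set $U$. For $i=1,2$ let a matroid of rank $k$ with rank function $\rho_i$ be given on $X_i$. A {\em basic path-matching} consists of $k$ vertex-disjoint paths that join a basis in $X_1$ to a basis in $X_2$ and have their inner vertices in $U$, together with a perfect matching on the remaining vertices of $U$. Its {\em vector} is $1$ on the path edges, $2$ on the matching edges, and $0$ elsewhere. For a vector $y$ on the edges, let $d_y(S)$ be the sum of $y$ over the edges with exactly one end in $S$.

\begin{theorem} [Cunningham and Geelen \cite{CG}] \label{t:CG}
The convex hull of the vectors of basic path-matchings is the set of $y \geq 0$ such that
\begin{align}
d_y(\{u\}) &= 2 && u \in U \label{e:pm1} \\
d_y(S) &\geq k && X_1 \subseteq S \subseteq X_1 \cup U \label{e:pm2} \\
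d_y(S) &\geq 2 && S \subseteq U, \ |S| \mbox{ odd} \label{e:pm3} \\
d_y(S) \leq \rho_i(S), \quad d_y(X_i) &= k && S \subseteq X_i, \ i=1,2 \ . \label{e:pm4}
\end{align}
A linear function can be minimized over these vectors in polynomial time.
\end{theorem}

We build a graph $G$ whose vertices are the links in $\delta(e)$, the children in $C$, and three extra vertices $s_1,s_2,z$. Each edge has a value $y$ and a length, as listed below. Here $\kappa$ is the total value of the half-links, and $f_0$ is the child that they cover, if there are any.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|l|l|l}
for each & edge & value $y$ & length \\ \hline
old link $a$ covering $f \in C$ & $af$ & $2x_a$ & $c_f(a)$ \\
new link $\ell$ covering $f,g$ & $fg$ & $2x_\ell-\sigma_\ell$ & $w_\ell+c_f(\ell)+c_g(\ell)$ \\
idle $a$, new $\ell$, and $f \in C$ covered by $\ell$ & $af$ & $\sigma_\ell x_a/\iota$ & $w_\ell+c_f(\ell)$ \\
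half-link $h$ & $f_0z$ & $2x_h$ & $w_h+c_{f_0}(h)$ \\
(once) & $s_1z$ and $zs_2$ & $1-\kappa$ & $0$ \\
(once) & $s_1s_2$ & $\kappa$ & $0$
\end{tabular}
\end{center}

Each $a \in \delta(e)$ has degree $2x_a$ under $y$; for idle links this uses $\sum_\ell \sigma_\ell=\iota$. The children and $z$ have degree $2$, and $s_1,s_2$ have degree $1$. The sum of value times length over all edges is
\begin{equation} \label{e:length}
2\omega+\sum_\ell \sigma_\ell w_\ell+\sum_{f \in C} \bar{c}_f \ .
\end{equation}

Choose a child $r$ that no half-link covers, which is possible since $|C| \geq 2$. Replace $r$ by two vertices $r_1,r_2$, and replace each edge at $r$ by one copy at each of them, with the same length and half the value. Let
$$
X_1=\delta(e) \cup \{s_1\} \ , \qquad X_2=\{r_1,r_2,s_2\} \ , \qquad U=(C \setminus \{r\}) \cup \{z\} \ .
$$
Let $k=3$. The bases in $X_1$ consist of $s_1$ and any two links, and the only basis in $X_2$ is $X_2$. Let $t(a,b)$ be the minimum length of a basic path-matching with basis $\{a,b,s_1\}$, where matching edges count twice, and let $t(a,b)=\infty$ if there is none. By Theorem~\ref{t:CG}, $t$ can be computed in polynomial time. The next three lemmas give the properties of $t$ required in Lemma~\ref{l:pairs}.

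\begin{lemma}
There is a pairing $\mu$ of $e$ for which $\Ex_\mu[t]$ is at most {\em (\ref{e:length})}.
\end{lemma}
\begin{proof}
We check that $y$ satisfies the system of Theorem~\ref{t:CG}. The degrees give (\ref{e:pm1}) and (\ref{e:pm4}), as $2x_a \leq 1$.

Delete $s_1,s_2,z$, merge $r_1,r_2$ back into $r$, and merge the vertices in $\delta(e)$ into one vertex $e$. We claim that in this graph on $N(v)$, every cut has value at least $2$, except possibly the cut around $f_0$ alone. For cuts around one vertex this is the degree. For the other cuts it holds for $2x$, by Lemma~\ref{l:reduce}(i). To get $y$ from $2x$, we remove $\sigma_\ell$ from an edge $fg$ and add $\sigma_\ell$ to both $ef$ and $eg$. This decreases no cut, and the claim follows.

A set $S$ in (\ref{e:pm2}) separates $e$ from $r$, which contributes at least $2$ by the claim. It also separates $s_1$ from $s_2$, and the edges $s_1z,zs_2,s_1s_2$ contribute $1$ more. For $S$ in (\ref{e:pm3}) with $|S| \geq 3$, the set $S \setminus \{z\}$ has at least two members and avoids $e$ and $r$, so the claim applies. For $|S|=1$ we use (\ref{e:pm1}).

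Thus $y$ is a convex combination of vectors of basic path-matchings, of average length (\ref{e:length}). In this combination, a link $a$ starts a path with probability $d_y(\{a\})=2x_a$. So the two starting links define the required pairing.
\qed
\end{proof}

\begin{lemma}
A basic path-matching of length $t(a,b)$ with basis $\{a,b,s_1\}$ yields completions which, once recorded, give $\psi_e(a,b) \leq t(a,b)$.
\end{lemma}
\begin{proof}
The only neighbours of $s_1$ are $z,s_2$, and those of $s_2$ are $z,s_1$. Hence one of the paths is $s_1zs_2$ or $s_1s_2$, and in the latter case $z$ is matched to $f_0$. After merging $r_1$ and $r_2$, the other two paths form a single path from $a$ to $b$ whose inner vertices are children. Put its edges alternately into two sets $M,M'$, and put each matching edge into both. The lengths of $M$ and $M'$ sum to $t(a,b)$, and every child meets exactly one edge of each set.

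Each edge in $M$ or $M'$ stands for a link that covers the children at its ends. Its length pays for the completions of this link at these children, and also for the link itself unless it is old. So each of $M,M'$ gives a subset of $E_e$, of weight at most its length, that covers all edges below $e$ together with the old links that it uses. These old links are among $a,b$.

Suppose that the first and last edges of the path are in different sets. Then we get a completion of $\{a\}$ and a completion of $\{b\}$. Since $c_e(a,b) \leq \min\{c_e(a),c_e(b)\}$, we have $\psi_e(a,b) \leq c_e(a)+c_e(b) \leq t(a,b)$.

Otherwise both are in one set, say $M$. Then $M$ gives a completion of $\{a,b\}$. The set $M'$ uses no old link, so it gives a completion of each of $\{a\}$ and $\{b\}$. Again $\psi_e(a,b) \leq t(a,b)$.
\qed
\end{proof}

\begin{lemma}
The function $t$ has the exchange property.
\end{lemma}
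\begin{proof}
Let $a,b,a',b'$ be distinct with $t(a,b)$ and $t(a',b')$ finite. Let $y'$ be the average of the vectors that attain these two values. Change the matroid on $X_1$ by making $a$ and $b$ parallel, namely, by removing the basis $\{a,b,s_1\}$. Since $d_{y'}(\{a,b\})=1$, the vector $y'$ satisfies the system of Theorem~\ref{t:CG} for the new matroid too. So it is a convex combination of vectors of basic path-matchings, none of which uses both $a$ and $b$.

Each of $a,b,a',b'$ is used with probability $1/2$, and no other link is used. Hence every path-matching in the combination uses one of $a,b$ and one of $a',b'$. For some $\lambda \in [0,1/2]$, the pairs $\{a,a'\},\{b,b'\}$ therefore have probability $\lambda$ each, and the pairs $\{a,b'\},\{b,a'\}$ have probability $1/2-\lambda$ each. Comparing lengths gives
$$
\tfrac{1}{2}\big(t(a,b)+t(a',b')\big) \geq \lambda\big(t(a,a')+t(b,b')\big)+\big(\tfrac{1}{2}-\lambda\big)\big(t(a,b')+t(b,a')\big) \ ,
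$$
where a term with coefficient $0$ is omitted. The exchange property follows.
\qed
\end{proof}

This proves Lemma~\ref{l:pairs}, and with it Theorem~\ref{t:main}.

\end{document}
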